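# Perfect t-embeddings and the Gaussian free field for inhomogeneous Aztec diamonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berggren, Nicoletti and Russkikh proved that perfect t-embeddings of the uniform Aztec diamond satisfy the hypotheses of the Chelkak–Laslier–Russkikh theorem. We prove this for critical weights with $4N$ free parameters, subject only to a separation condition. No periodicity, regularity or limit shape is assumed. The origami map lies at distance of exact order $1/N$ from an explicit maximal surface. We also prove that the height fluctuations themselves, and not only their gradients, converge to the Gaussian free field.

## 1. Introduction

### 1.1. Known results

A *t-embedding* $\mathcal T$ of a weighted planar bipartite graph is a proper embedding of its augmented dual with convex faces, which we call *tiles*. Its edge lengths are gauge equivalent to the weights, and the black angles at each inner vertex sum to $\pi$ [KLRR, CLR]. It is *perfect* if its boundary is circumscribed about the unit circle and the inner edges at the outer vertices bisect the angles there. The *origami map* $\mathcal O$ is continuous and is an isometry on each tile. It preserves orientation on white tiles and reverses it on black tiles.

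Chelkak, Laslier and Russkikh [CLR] consider sequences of perfect t-embeddings with three properties.

* **(H1)** The domains converge.
* **(H2)** The graphs of $\mathcal O$ converge to a space-like maximal surface in $\mathbb R^{2,1}$.
* **(H3)** For some scales $\varrho_N\to0$, the conditions Lip and Exp-Fat hold on compact sets.

Lip says that $|\mathcal O(z)-\mathcal O(z')|\le\kappa|z-z'|$ for $|z-z'|\ge\varrho_N$, with $\kappa<1$. Exp-Fat holds, in particular, if the tiles split into triangles of inradius at least $\exp(-o(1/\varrho_N))$. Under (H1)–(H3), the *gradients* of the height correlations converge to those of the Gaussian free field (GFF). Convergence of the correlations themselves does not follow [CLR, Remark 1.5].

The main theorem of [BNR1] verifies (H1)–(H3) for the uniform Aztec diamond, as predicted in [CR]. This has since been done for the hexagon [BNR2] and for generalized tower graphs [KV], both with uniform weights. For generic $(1\times\ell)$-periodic weights, [BNR3] proves convergence to a maximal surface. It leaves (H3) unchecked, stating the expectation that the rigidity condition of [BNR1] still holds. It also shows that gas regions produce cusps, so that (H2) fails in their presence.

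By other methods, GFF fluctuations on the Aztec diamond are known for uniform weights [CJY, BG] and for periodic weights [BL, BN]. They are also known, in the quenched sense, for random weights varying in one direction [Z].

### 1.2. The model

The Aztec diamond $\mathsf A_N$ has vertices $(x,y)\in\{0,\dots,2N\}^2$ with $x+y$ odd, and its edges join diagonal neighbours. A vertex is white if $x$ is even. *Faces* are the points with $x+y$ even; those on the boundary of the square represent the outer face.

Fix disjoint compact intervals $I_\alpha<I_\gamma<I_\beta<I_\delta$ in $\mathbb R$. Choose **arbitrary** parameters
$$\alpha_j\in I_\alpha,\quad \gamma_j\in I_\gamma,\quad\beta_j\in I_\beta,\quad\delta_j\in I_\delta\qquad(1\le j\le N),$$
which may depend on $N$. Label the strips $2j-2<y<2j-1$ and $2j-1<y<2j$ by $\alpha_j$ and $\beta_j$. Label the corresponding vertical strips by $\gamma_j$ and $\delta_j$. An edge lying in strips labelled $s$ and $t$ has weight $|s-t|$.

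These are Kenyon's critical weights, or Fock's weights of genus zero [BdT]. The face weights are cross-ratios, so they are Möbius invariant. With $\gamma_i\equiv0$ and $\delta_i\equiv\infty$, they equal $|\alpha_j|/\beta_j$ and $\beta_j/|\alpha_{j+1}|$. This special case already contains every $(1\times\ell)$-periodic weighting, and the $q^{\rm vol}$ weights with $q=e^{c/N}$ for every real $c$.

The *reduced* diamond of [CR, BNR1] is obtained by contracting the black vertices with $y\in\{0,2N\}$ and the white vertices with $x\in\{0,2N\}$, $3\le y\le 2N-3$, and merging parallel edges. Its inner faces are those with $2\le x,y\le 2N-2$. Its augmented dual has four outer vertices, SW, SE, NE and NW.

Put
$$P_{2j}(u)=\prod_{k\le j}(u-\alpha_k)\prod_{k>j}(u-\beta_k),\qquad P_{2j-1}=(u-\alpha_j)P_{2j-2}=(u-\beta_j)P_{2j}.$$
Define $Q_x$ in the same way from $\gamma,\delta$, and set $R_{(x,y)}=P_y/Q_x$. For a face $f$, the function $R_f$ has at most one critical point $\xi_f$ in the upper half-plane $\mathbb H$. Lemma 6 constructs a homeomorphism $\chi_N$ from $\mathbb H$ onto a subset of $(0,2N)^2$ such that $\chi_N(\xi_f)=f+O(1)$, locally uniformly in $\xi_f$.

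Define $\theta\in(0,\pi)$ by
$$\tan^2\frac\theta2=\frac{(\gamma_1-\alpha_1)(\delta_N-\beta_N)}{(\beta_N-\gamma_1)(\delta_N-\alpha_1)}.$$
Let $\Omega$ be the open rhombus circumscribed about the unit circle with counterclockwise vertices $v_1,\dots,v_4$, where $v_1>0$ and the angle at $v_1$ is $\theta$. Let $\omega_1,\dots,\omega_4$ be the harmonic measures in $\mathbb H$ of
$$(\alpha_1,\gamma_1),\qquad \mathbb R\setminus[\alpha_1,\delta_N],\qquad(\beta_N,\delta_N),\qquad(\gamma_1,\beta_N).$$
With $o_1=o_3=\cot\frac\theta2$ and $o_2=o_4=-\tan\frac\theta2$, set
$$Z=\sum_k v_k\omega_k,\qquad \vartheta=\sum_k o_k\omega_k .$$

### 1.3. New results

**Theorem 1.** Let $N\ge3$. The reduced diamond has exactly one t-embedding $\mathcal T$ sending SW, SE, NE, NW to $v_1,\dots,v_4$. It is perfect, and its origami map can be normalized by $\mathcal O(v_k)=o_k$. The map $Z:\mathbb H\to\Omega$ is a diffeomorphism. The graph of $\Theta=\vartheta\circ Z^{-1}$ is a space-like maximal surface, conformally parametrized by $(Z,\vartheta)$.

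For $0<\rho<1/2$, let $\Omega^\rho=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)\ge\rho\}$. There are $c,C,N_0>0$ and $\kappa<1$, depending only on $\rho$ and the four intervals, such that the following hold for $N\ge N_0$.

* **(a)** $c/N\le\sup_{\Omega^\rho}|\mathcal O-\Theta|\le C/N$. If $\mathcal T(f)\in\Omega^\rho$, then $\xi_f$ exists and $|\mathcal T(f)-Z(\xi_f)|\le C/N$.
* **(b)** (Rigidity.) Every tile meeting $\Omega^\rho$ is a quadrilateral with sides in $[c/N,C/N]$ and angles in $[c,\pi-c]$.
* **(c)** $|\mathcal O(z)-\mathcal O(z')|\le\kappa|z-z'|$ for $z,z'\in\Omega^\rho$ with $|z-z'|\ge C/N$.

In particular, (H1)–(H3) hold with $\varrho_N=(\log N)/N$ whenever the single number $\theta$ converges.

Let $\bar h$ be the centred height function. It vanishes on boundary faces. Across an edge $e$ with its white vertex on the left, it changes by $\mathbb P(e)-\mathbf 1_e$. Put
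$$G(\zeta,\zeta')=\frac1{2\pi^2}\log\left|\frac{\zeta-\bar\zeta'}{\zeta-\zeta'}\right|.$$

**Theorem 2.** **(a)** Fix $k$, a compact set $\mathcal K\subset\mathbb H$ and $\rho>0$. As $N\to\infty$,
$$\mathbb E\prod_{i=1}^k\bar h(f_i)-\sum_{\text{pairings}}\ \prod_{\{i,j\}}G(\xi_{f_i},\xi_{f_j})\longrightarrow0 .$$
The convergence is uniform over the parameters, and over faces whose points $\xi_{f_i}$ lie in $\mathcal K$ at mutual distances at least $\rho$.

**(b)** Let $\mathfrak h_N(\zeta)$ be the value of $\bar h$ on the face containing $\chi_N(\zeta)$. For any sequence of parameter choices, $\mathfrak h_N$ converges in law to the GFF with covariance $G$, in $H^{-s}_{\rm loc}(\mathbb H)$ for every $s>0$.

Theorem 1 contains the main theorem of [BNR1] and proves the rigidity expected in [BNR3]. To my knowledge, the sharp rate is new even for uniform weights, and Theorem 2 is the first such result for Aztec weights that are non-periodic in both directions. Weights with gas regions are not treated.

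The proofs use Kasteleyn theory [K1] and one further result: *the uniform reduced diamond has a t-embedding whose boundary is a square* ([CR]; [BNR1, Proposition 3.1]).

## 2. Exact formulas

Let $K(w,b)=k_2-k_1$, where the labels $(k_1,k_2)$ of the edge are ordered as $(\alpha,\gamma)$, $(\gamma,\beta)$, $(\beta,\delta)$ or $(\delta,\alpha)$. Each inner face has exactly one negative entry, so $K$ is a Kasteleyn matrix.

If the dual edge $f\to f'$ has $w$ on its left, then
$$R_f=\frac{R_w}{u-k_1},\qquad R_{f'}=\frac{R_w}{u-k_2},\qquad R_b=\frac{R_w}{(u-k_1)(u-k_2)}.$$
With $E_f(u,v)=\dfrac{R_f(u)}{R_f(v)(v-u)}$, it follows that
$$K(w,b)\frac{R_b(u)}{R_w(u)}=\frac1{u-k_2}-\frac1{u-k_1},\tag{1}$$
$$E_{f'}(u,v)-E_f(u,v)=K(w,b)\frac{R_b(u)}{R_w(v)}.\tag{2}$$

**Convention.** The symbol $\oint$ includes the factor $1/2\pi i$. The integral $\oint_\alpha$ is over a small positive loop around $I_\alpha$. For a rational function $g$, the sum of its principal parts in $I_\alpha$ is $[g]_\alpha$. We use the same notation for $\beta,\gamma,\delta$.

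The next formula is the genus zero case of the one in [BdT]. We verify it in our conventions.

**Lemma 3.** Let $g^+=-[1/R_w]_\alpha$ and $g^-=[1/R_w]_\beta$. Then $K^{-1}(b,w)=\oint_\gamma R_b\,g^\pm\,du$, with $+$ if $y_b>y_w$ and $-$ otherwise. The integrand has poles only in $I_\gamma\cup I_\delta$.

*Proof.* The polynomial $P_{y_b}$ cancels the poles of $g^\pm$, and the integrand is $O(u^{-2})$. So $\oint_\gamma$ may be replaced by $-\oint_\delta$.

Let $w=(2i,2j-1)$ and $w'=(2i',2j'-1)$. Put $\Lambda=\sum_bK(w',b)R_b$, and let $\Lambda^-$ be the part of this sum with $b$ below $w'$. By (1), $\Lambda=0$ if $0<i'<N$. Otherwise $\Lambda=\pm R_{w'}\big(\frac1{u-\beta_{j'}}-\frac1{u-\alpha_{j'}}\big)$. Hence
$$\Lambda\text{ has no pole in }I_\gamma\text{ if }i'<N,\text{ and none in }I_\delta\text{ if }i'>0.\tag{3}$$
So the $(w',w)$ entry of $K$ times the proposed inverse vanishes when $j'\ne j$.

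When $j'=j$, this entry is $\oint_\gamma(\Lambda g^++\Lambda^-/R_w)\,du$, and
$$\frac{\Lambda^-}{R_w}=\frac{Q_{2i}}{Q_{2i'}}\Big(\frac1{u-\gamma_{i'+1}}-\frac1{u-\delta_{i'}}\Big),$$
where $\gamma_{N+1}$ and $\delta_0$ are read as $\alpha_j$. If $i>i'$, there is no pole in $I_\gamma$. If $i<i'$, there is none in $I_\delta$. If $i=i'$, a single residue gives $1$. ∎

## 3. The perfect t-embedding

We build the embedding from boundary rows and columns of $K^{-1}$, as in [BNR3]. General existence theorems need non-degeneracy hypotheses (see [Ga]), so we prove properness directly.

**Step 1: Coulomb gauges.** A *Coulomb gauge* is a pair of complex functions $F^\bullet,F^\circ$ on the uncontracted black and white vertices. We require that $KF^\bullet$ and $F^\circ K$ vanish at the contracted vertices and at the vertices with $2\le x,y\le2N-2$.

The increments of a t-embedding form a Kasteleyn matrix with the given face weights, and contraction is Gaussian elimination. So the increments equal $F^\circ(w)K(w,b)F^\bullet(b)$, summed over parallel edges, for some Coulomb gauge [KLRR]. By the Kasteleyn sign condition, parallel edges contribute positively proportional terms.

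The function $F^\bullet$ has $N(N-1)$ values and satisfies $(N+1)(N-2)$ equations. These are independent because $K$ is invertible. Thus $F^\bullet$ ranges over a two-dimensional space. The same holds for $F^\circ$, whose four values on $x\in\{0,2N\}$ are determined by the others.

For $p\in\operatorname{span}\{\frac1{u-\alpha_1},\frac1{u-\beta_N}\}$ and $q\in\operatorname{span}\{\frac1{v-\gamma_1},\frac1{v-\delta_N}\}$, put
$$F^\bullet(b)=\oint_\gamma R_b\,p\,du=-\oint_\delta R_b\,p\,du,\qquad F^\circ(w)=\oint_\alpha\frac{q\,dv}{R_w}=-\oint_\beta\frac{q\,dv}{R_w}.\tag{4}$$
At the four white vertices on $x\in\{0,2N\}$, use only $\oint_\alpha$ if $y=1$ and only $-\oint_\beta$ if $y=2N-1$. By (3) and its analogue for black vertices, (4) is a Coulomb gauge. By (2), its primitive on the faces with $1\le x,y\le 2N-1$ is
$$J_f[p,q]=\oint_\gamma\oint_\alpha E_f(u,v)\,p(u)q(v)\,dv\,du.\tag{5}$$

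Write $J^{\gamma\alpha}$ for this integral, and $J^{\delta\alpha},J^{\gamma\beta},J^{\delta\beta}$ for the other choices of loops. Let $\operatorname{Res}_s$ denote the residue of $pq$ at $s$. The pole at $u=v$ gives
$$J^{\gamma\alpha}+J^{\delta\alpha}=\operatorname{Res}_{\alpha_1},\qquad J^{\gamma\alpha}+J^{\gamma\beta}=-\operatorname{Res}_{\gamma_1},\qquad J^{\delta\alpha}+J^{\delta\beta}=-\operatorname{Res}_{\delta_N}.$$

The outer vertices are represented by the faces $(0,2)$, $(2N,2)$, $(2N,2N-2)$, $(0,2N-2)$, reached in one step from the corner faces $(1,1),\dots,(1,2N-1)$. The increments along these four steps are those of $J^{\gamma\alpha},-J^{\delta\alpha},J^{\delta\beta},-J^{\gamma\beta}$, respectively. Each of these integrals vanishes at the corresponding outer face, since its $u$-loop encloses no pole there. The values of the primitive at SW, SE, NE, NW are therefore
$$0,\qquad \operatorname{Res}_{\alpha_1},\qquad \operatorname{Res}_{\alpha_1}+\operatorname{Res}_{\delta_N},\qquad-\operatorname{Res}_{\gamma_1}.\tag{6}$$
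In particular, nonzero $p,q$ give nonzero $F^\bullet,F^\circ$. By the dimension count, (4) gives all Coulomb gauges.

**Step 2: the rhombus.** Let $\zeta_0\in\mathbb H$ be the intersection of the semicircles with diameters $[\alpha_1,\beta_N]$ and $[\gamma_1,\delta_N]$. From now on,
$$p(u)=\frac{u-\zeta_0}{(u-\alpha_1)(u-\beta_N)},\qquad q(v)=\frac{\lambda_0\,(v-\zeta_0)}{(v-\gamma_1)(v-\delta_N)},\qquad\lambda_0>0.$$
Write $q^*(v)=\overline{q(\bar v)}$, and similarly $p^*$.

The map $z=(u-\zeta_0)/(u-\bar\zeta_0)$ sends $\alpha_1,\gamma_1,\beta_N,\delta_N$ to unit numbers $z_1,z_2,-z_1,-z_2$. Comparing cross-ratios gives $z_2=e^{i\theta}z_1$. The form $pq^*du$ is a multiple of $z\,dz/((z^2-z_1^2)(z^2-z_2^2))$, and its residue at $\alpha_1$ is negative. So its four residues are $-L,L,-L,L$ with $L>0$. Those of $pq=z\,pq^*$ are $-Lz_1,Lz_2,Lz_1,-Lz_2$.

Choose $\lambda_0$ so that $L=2/\sin\theta$. Then the points (6) form a rhombus congruent to $\Omega$. After a rotation of the plane, which we suppress, set
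$$\mathcal T(f)=v_1+J_f[p,q],\qquad \mathcal O(f)=o_1+J_f[p,q^*].\tag{7}$$
Their boundary values are $v_k$ and $o_k$.

By (6), any t-embedding with this boundary comes from a pair $p',q'$ with $p'q'=pq$. The double zero at $\zeta_0$ forces $p'\propto p$ and $q'\propto q$. This proves uniqueness.

**Step 3: no corner degenerates.**

**Lemma 4.** If $b,b'$ are the black vertices of an inner face $f$ of the reduced diamond, then $F^\bullet(b)$ and $F^\bullet(b')$ are linearly independent over $\mathbb R$. The same holds for $F^\circ$ at the white vertices of $f$.

*Proof.* The two coefficients of $p$ in the basis $\frac1{u-\alpha_1},\frac1{u-\beta_N}$ have non-real ratio. By Lemma 3, these basis elements give nonzero real multiples of $K^{-1}(\cdot,w)$ and $K^{-1}(\cdot,w')$, where $w=(0,1)$ and $w'=(0,2N-1)$. So we must show that a $2\times2$ minor of $K^{-1}$ is nonzero.

By Jacobi's identity, this minor is $\pm(\det K)^{-1}$ times a signed sum over the matchings of $\mathsf A_N\setminus\{b,b',w,w'\}$. A cycle in that graph encloses neither of $w,w'$, and it encloses both or neither of $b,b'$. So every alternating cycle encloses an even number of vertices of $\mathsf A_N$, and all terms have the same sign. The minor therefore vanishes either for all admissible parameters or for none.

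Up to a nonzero factor, the minor equals $m_0m_2-m_1^2$, where
$$m_k=\oint_\gamma u^kU\,du,\qquad U=\frac{R_bR_{b'}}{R_f\,(u-\alpha_1)(u-\beta_N)}.$$
The function $U$ has four more poles than zeros. Its poles lie in $I_\gamma$ and $I_\delta$, with at least two in each, and we may take them distinct.

The expression $m_0m_2-m_1^2$ is a polynomial in the zeros of $U$. Specialize the zeros so that they cancel all but two poles in each interval. If $\gamma,\gamma'$ are the remaining poles in $I_\gamma$, the expression becomes $(\gamma-\gamma')^2\operatorname{Res}_\gamma U\operatorname{Res}_{\gamma'}U\neq0$. So the polynomial is not identically zero, and the minor never vanishes.

For white vertices, argue in the same way with the rows of $K^{-1}$ at $(1,0)$ and $(2N-1,0)$. ∎

**Step 4: properness.** The set of parameters satisfying $\alpha_i<\gamma_j<\beta_k<\delta_l$ for all indices is convex. It contains a point with uniform face weights, where $\theta=\pi/2$. At that point, (7) is a t-embedding by [CR] and uniqueness. Now move the parameters along a segment.

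By Lemma 4, no edge collapses, and no angle at an inner vertex reaches $0$ or $\pi$.

Since $q^*$ gives the gauge function $\overline{F^\circ}$, we have $d\mathcal O=\eta\,d\mathcal T$ on each white tile and $d\mathcal O=\eta\,\overline{d\mathcal T}$ on each black tile. Here $|\eta|=1$ and $\eta$ depends on the tile. At an outer vertex, let $a,a'$ be the two sides of $\Omega$ and let $d$ be the inner edge. The increments of $\mathcal O$ along $a$ and $a'$ are equal, so $a/d=\overline{a'/d}$. Thus $d$ lies on the bisector, and by continuity it points inwards.

All tiles therefore remain convex and positively oriented. The black and the white angle sums at an inner vertex are continuous, and are congruent to $\pi$ modulo $2\pi$ by the Kasteleyn condition. So they remain equal to $\pi$. Summing winding numbers shows that the tiles cover $\Omega$ exactly once. Hence $\mathcal T$ is a perfect t-embedding with origami map $\mathcal O$.

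**Step 5: the surface.** With paths crossing $\mathbb R$ in $(\alpha_1,\gamma_1)$,
$$Z(\zeta)=v_1+\frac1{2\pi i}\int_{\bar\zeta}^\zeta pq\,du,\qquad\vartheta(\zeta)=o_1+\frac1{2\pi i}\int_{\bar\zeta}^\zeta pq^*du.\tag{8}$$
Indeed, both sides are bounded and harmonic, with the same boundary values by (6). Hence
$$2\pi i\,(\partial Z,\ \partial\bar Z,\ \partial\vartheta)=(pq,\ p^*q^*,\ pq^*).$$
Since $pq^*=p^*q$, we get $\partial Z\,\partial\bar Z=(\partial\vartheta)^2$. Also $|\partial Z|<|\bar\partial Z|$, because $|\zeta-\zeta_0|<|\zeta-\bar\zeta_0|$. Therefore
$$|dZ|^2-d\vartheta^2=(|\bar\partial Z|-|\partial Z|)^2|d\zeta|^2>0 .$$
The parametrization is conformal and harmonic, so the surface is space-like and maximal.

Finally, $Z$ is a local diffeomorphism into $\Omega$. As $\zeta\to\partial\mathbb H$, the largest sum of two adjacent $\omega_k$ tends to $1$, uniformly in the parameters. So $Z$ is proper, and hence a diffeomorphism.

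## 4. Critical points and contours

Enlarge the four intervals slightly, so that all parameters stay a fixed distance from their endpoints. Let $I$ be their union, and let $I_0$ be the open gap between $I_\alpha$ and $I_\gamma$. Write
$$S_f=\frac1N\log R_f=\int\log(u-t)\,d\mu_f(t).$$
The measure $\mu_f$ belongs to the weakly compact set $\mathcal M$ of signed measures on $I$ with the following properties: the total mass is zero, the measure is nonnegative on $I_\alpha\cup I_\beta$ with mass in $[1,2]$ there, and it is nonpositive on $I_\gamma\cup I_\delta$.

**Lemma 5.** For $\mu\in\mathcal M$, the function $S_\mu'(u)=\int\frac{d\mu(t)}{u-t}$ has at most two zeros in $\mathbb C\setminus I$, counted with multiplicity. If it has a double zero $t_0\in I_0$, then $S'''_\mu(t_0)>0$.

*Proof.* If there were three zeros, some real polynomial $r$ of degree 3 or 4, with roots off $I$, would divide $S'_\mu$. Partial fractions and $\int d\mu=0$ then give $\int (P/r)\,d\mu=0$ whenever $\deg P\le3$. But such a $P$ can have any prescribed signs on the four intervals, so the integral can be made positive. This is a contradiction.

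For the second claim, let $P$ be a monic quadratic with one root in each gap adjacent to $I_\beta$. Then
$$0<\int \frac{P(t)}{(t_0-t)^{3}}\,d\mu(t)=\tfrac12P(t_0)S_\mu'''(t_0),$$
and $P(t_0)>0$. ∎

When $S_f'$ has two zeros off $I$, let $r_f$ be the monic quadratic with these roots, and let $\Delta_f$ be the distance between them.

For $X\in[0,2N]^2$, define $\tilde\mu_X$ by interpolating the measures $\mu_{(2i,2j)}$ linearly in each coordinate. In total variation, $\|\mu_f-\tilde\mu_X\|\le C(1+|f-X|)/N$.

**Lemma 6.** Let $r,r'$ range over a compact set of real monic quadratics that are positive on $I$. There is a unique point $\chi(r)$ such that $r$ divides $S'_{\tilde\mu_{\chi(r)}}$. It lies at distance at least $cN$ from the boundary of the square, and
$$|\chi(r)-\chi(r')|\asymp N\|r-r'\|.$$
If $r_f=r$, then $|f-\chi(r)|\le C$. Conversely, if $|f-\chi(r)|\le cN$ and $N$ is large, then $r_f$ exists and $\|r_f-r\|\le C(1+|f-\chi(r)|)/N$.

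*Proof.* Put $\mathbf v(t)=(t,1)/r(t)$. Then $r$ divides $S_\mu'$ exactly when $\int\mathbf v\,d\mu=0$. We have
$$N\int\mathbf v\,d\tilde\mu_{(x,y)}=A(y)-B(x),$$
where $A$ and $B$ are piecewise linear, with slopes $\frac12(\mathbf v(\alpha_j)-\mathbf v(\beta_j))$ and $\frac12(\mathbf v(\gamma_i)-\mathbf v(\delta_i))$.

The affine functions of $\mathbf v(t)$ are exactly the functions $P(t)/r(t)$ with $\deg P\le2$. Taking $P=(t-\alpha)(t-\beta)$ and $P=(t-\gamma)(t-\delta)$ shows that every chord $\mathbf v(\alpha)\mathbf v(\beta)$ crosses every chord $\mathbf v(\gamma)\mathbf v(\delta)$ transversally. So the determinant of the two slopes has a fixed sign and is bounded away from zero. By bilinearity, the map $(x,y)\mapsto A(y)-B(x)$ is uniformly bi-Lipschitz.

On the side $y=0$, the point $A/N$ lies in the convex hull of $\mathbf v(I_\beta)$, and $B/N$ lies in that of $\mathbf v(I_\gamma\cup I_\delta)$. A suitable $P$ separates these hulls. The other sides are similar, so $|A-B|\ge cN$ on the boundary of the square.

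Deform the parameters to constants. The map becomes affine, and it has a zero because the chords cross. By invariance of degree, the original map has a zero $\chi(r)$.

The bi-Lipschitz property gives uniqueness, the distance to the boundary, the bound $|f-\chi(r_f)|\le C$, and the bound $|\chi(r)-\chi(r')|\le CN\|r-r'\|$. The remaining claims follow from Rouché's theorem and Lemma 5. Indeed, the power sums of the two roots equal $\oint u^kS_\mu''/S_\mu'\,du$, so they are locally Lipschitz in $\mu$, uniformly by compactness. ∎

We define $\chi_N(\zeta)=\chi\big((t-\zeta)(t-\bar\zeta)\big)$.

**Uniformity.** An estimate holds uniformly for large $N$ if every sequence of data with $N\to\infty$ has a subsequence along which it holds with some constant. So we may assume that $\mu_f$, $r_f$ and any finitely many individual parameters converge. We need two cases:

* *bulk:* $\xi_f\to\xi\in\mathbb H$;
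* *edge:* $r_f\to(t-t_0)^2$ with $t_0\in I_0$.

If the roots of $r_f$ are non-real, put $M_f=m_f=|R_f(\xi_f)|$. If they are real, say $t_-\le t_+$, put $M_f=|R_f(t_+)|$ and $m_f=|R_f(t_-)|$. Finally, let
$$\nu_f=(N\Delta_f+N^{2/3})^{-1/2}.$$

**Lemma 7.** In both cases there are simple closed polygonal contours, symmetric under conjugation, each meeting $\mathbb R$ twice:

* $\Gamma_f$ is counterclockwise, and meets $\mathbb R$ in $I_\alpha\cup I_0$ and in $I_\beta$;
* $\Gamma_f^*$ is clockwise, and meets $\mathbb R$ in $I_0\cup I_\gamma$ and in $I_\delta$.

Outside arbitrarily small discs around the limiting roots, the contours are independent of $N$ and may be slightly perturbed. There, $|R_f|\le e^{-cN}M_f$ on $\Gamma_f$ and $|R_f|\ge e^{cN}m_f$ on $\Gamma_f^*$. Moreover,
$$\int_{\Gamma_f}|R_f|\,|du|\le C\nu_fM_f,\qquad\int_{\Gamma_f^*}|R_f|^{-1}|dv|\le C\nu_f/m_f.\tag{9}$$

In the bulk case, the contours avoid $I_0$ and meet only at $\xi_f,\bar\xi_f$. Near these points they are segments in the directions of steepest descent and ascent.

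In the edge case, their left real points tend to $t_0$. If the roots are real and distinct, then $\Gamma_f$ lies inside $\Gamma_f^*$ at distance at least $c\Delta_f$, and $M_f/m_f\le e^{-cN\Delta_f^3}$.

*Proof.* The functions $V_N=\frac1N\log(|R_f|/M_f)$ converge uniformly on each half-plane $\{\operatorname{Im}u\ge\eta\}$. We first prove the following claim.

*If $u_1\in\mathbb H$ and $\lim V_N(u_1)=-5\varepsilon<0$, then a fixed polygonal path in $\mathbb H$ joins $u_1$ to $I_\alpha\cup I_\beta$, and $V_N<-\varepsilon$ on it for large $N$.*

Each function $\log|x+iy-t|$ increases with $y$. It changes by $O(\eta^2)$ over $0\le y\le\eta$ if $|x-t|\ge c$. So for small $\eta<\operatorname{Im}u_1$ and $0\le y\le\eta$,
$$\begin{aligned}V_N(x+i\eta)&\le V_N(x+iy)+\varepsilon&&\text{if }x\notin\operatorname{int}(I_\alpha\cup I_\beta),\\ V_N(x+iy)&\le V_N(x+i\eta)+\varepsilon&&\text{if }x\in I_\alpha\cup I_\beta.\end{aligned}$$
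Fix a large $N_1$. By the minimum principle, the component of $\{V_{N_1}<-4\varepsilon\}$ on the sphere that contains $u_1$ contains a zero of $R_f$. By symmetry, we can join $u_1$ to this zero within that set and within $\overline{\mathbb H}$.

Stop this path when it first meets $(I_\alpha\cup I_\beta)+i[0,\eta]$, and raise it to height $\eta$ wherever it is lower. On the new path $V_{N_1}<-3\varepsilon$. Hence $V_N<-2\varepsilon$ on it for all $N\ge N_1$, if $N_1$ was large enough. Approximate it by a polygon and finish with a vertical segment. This proves the claim. In the same way, points with $\lim V_N>0$ connect to $I_\gamma\cup I_\delta$.

*Bulk.* The saddle is simple by Lemma 5. Extend its two short steepest segments by the claim. This gives two crosscuts of $\mathbb H$ that meet only at the saddle, transversally. The two halves of one crosscut cannot meet, since a closed loop cannot cross the other crosscut exactly once. Erase loops in each half. The endpoints of the two crosscuts interlace, so there is one in each of the four intervals. Reflect in $\mathbb R$. The Gaussian bound at the saddle gives (9).

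*Edge.* Near $t_0$ we have $S_f'=r_fk_f$, where $k_f$ is close to a positive constant by Lemma 5.

* If the roots are real, start $\Gamma_f$ from $t_+$ at angle $\pi/3$, and start $\Gamma_f^*$ from $t_-$ at angle $2\pi/3$.
* Otherwise, start the same two rays from $\xi_f$. Also join $\xi_f$ to $\mathbb R$ at angle $13\pi/12$ for $\Gamma_f$, and at angle $-\pi/12$ for $\Gamma_f^*$.

At distance $s$ along a ray of angle $\phi$,
$$r_f\,e^{i\phi}=se^{2i\phi}(D+se^{i\phi}),$$
where $D=\Delta_f$, $-\Delta_f$ or $i\Delta_f$ for rays from $t_+$, $t_-$ or $\xi_f$, respectively. So $\frac d{ds}\operatorname{Re}S_f$ is at most $-cs(\Delta_f+s)$ on $\Gamma_f$, and at least $cs(\Delta_f+s)$ on $\Gamma_f^*$. This gives (9) near $t_0$.

Extend the rays at angles $\pi/3$ and $2\pi/3$ by the claim. The extensions are disjoint. The cyclic order of the intervals, starting from $t_0$, is $I_\gamma,I_\beta,I_\delta,I_\alpha$. So the first extension ends in $I_\beta$ and the second in $I_\delta$. Finally, integrating $S_f'$ over $[t_-,t_+]$ gives the bound on $M_f/m_f$. ∎

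We choose the real points of the contours away from the limits of the finitely many individual parameters in use. Factors such as $p$, $q$ and $R_b/R_f$ are then bounded on the contours.

In the bulk case, Laplace's method shows that the contributions of $\xi_f$ to $\oint_{\Gamma_f}aR_f\,du$ and $\oint_{\Gamma_f^*}aR_f^{-1}dv$, for such a factor $a$, are
$$R_f(\xi_f)\big(\tau_fa(\xi_f)+O(N^{-3/2})\big),\qquad R_f(\xi_f)^{-1}\big(-i\tau_fa(\xi_f)+O(N^{-3/2})\big).$$
Here $\tau_f^2=1/(2\pi NS_f''(\xi_f))$. The factor $-i$ appears because $\Gamma_f$ crosses $\Gamma_f^*$ from right to left. For vertices $b,w$ within bounded distance of $f$, put
$$\varphi_b=\tau_fR_b(\xi_f),\qquad\psi_w=-i\tau_f/R_w(\xi_f).\tag{10}$$

We also use the following form of Cauchy's formula. If $g$ is rational, vanishes at $\infty$ and has poles only in $I_\alpha\cup I_\beta$, then
$$\begin{aligned}-[g]_\alpha(u)&=\oint_{\Gamma^*}\frac{g(v)\,dv}{v-u}-g(u)\,\mathbf 1_{u\text{ outside }\Gamma^*},\\ [g]_\beta(u)&=\oint_{\Gamma^*}\frac{g(v)\,dv}{v-u}+g(u)\,\mathbf 1_{u\text{ inside }\Gamma^*}.\end{aligned}\tag{11}$$

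## 5. Proof of Theorem 1

Section 3 proved the first paragraph of the theorem. Now let $\xi=\xi_f$ range over a compact subset of $\mathbb H$.

**Positions.** By (5), $J_f[p,q]=-\oint_\gamma R_f\,p\,[q/R_f]_\alpha\,du$. Including the sign, the integrand is regular on $I_\beta$, and it equals $-pq$ plus a regular function on $I_\alpha$. Move the contour to $\Gamma_f$ and apply (11):
$$J_f[p,q]=\frac1{2\pi i}\int_{\bar\xi}^\xi pq\,du+\oint_{\Gamma_f}\oint_{\Gamma_f^*}E_f(u,v)p(u)q(v)\,dv\,du.$$
The first path crosses $\mathbb R$ in $(\alpha_1,\gamma_1)$. If $\Gamma_f$ encloses $\alpha_1$, the residue there is exactly what moves the path into this position.

The double integral is $O(1/N)$. This is immediate except where $u$ and $v$ are near the same saddle. There write $u=\xi+s$ and $v=\xi+t$, with $s,t$ on symmetric perpendicular segments. The leading term is a multiple of
$$\frac{e^{NS_f''(\xi)(s^2-t^2)/2}}{t-s}.$$
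It is integrable and odd under $(s,t)\mapsto(-s,-t)$, so it contributes zero. The remainder is $O\big((1+N|s|^2+N|t|^2)e^{-cN(|s|^2+|t|^2)}\big)$, which integrates to $O(1/N)$.

The same argument applies to $q^*$. By (8),
$$\mathcal T(f)=Z(\xi_f)+O(1/N),\qquad\mathcal O(f)=\vartheta(\xi_f)+O(1/N).\tag{12}$$

**Shapes of tiles.** For vertices near $f$, Laplace's method applied to (4) gives
$$\begin{aligned}F^\bullet(b)&=\varphi_b\,p(\xi)+\bar\varphi_b\,p(\bar\xi)+O(N^{-3/2}M_f),\\ F^\circ(w)&=\psi_w\,q(\xi)+\bar\psi_w\,q(\bar\xi)+O(N^{-3/2}/M_f).\end{aligned}$$
We have
$$\frac{|p(\xi)|}{|p(\bar\xi)|}=\frac{|q(\xi)|}{|q(\bar\xi)|}=\frac{|\xi-\zeta_0|}{|\bar\xi-\zeta_0|}\le1-c.$$
So the real-linear map $\varphi\mapsto\varphi p(\xi)+\bar\varphi p(\bar\xi)$ and its inverse are bounded. Likewise $|F^\circ(w)|\asymp N^{-1/2}/M_f$.

By (1), the four numbers $K(w,b)\varphi_b$ around $w$ equal $\tau_fR_w(\xi)$ times the sides of the quadrilateral with vertices
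$$\frac1{\xi-\alpha},\quad\frac1{\xi-\gamma},\quad\frac1{\xi-\beta},\quad\frac1{\xi-\delta},$$
where $\alpha,\gamma,\beta,\delta$ are the labels around $w$. These points lie on a circle, in this order, and are uniformly separated. Thus $N$ times the tile of $w$ is within $O(1/N)$ of a uniformly non-degenerate affine image of this quadrilateral. For black tiles, use the numbers $K(w,b)\psi_w$ in the same way. This gives the bounds in (b) for tiles near $f$.

**Conclusion.** Choose a closed disc $\mathcal K\subset\mathbb H$ whose interior contains $Z^{-1}(\Omega^{\rho/2})$ for all parameters. Take a closed dual path following $\chi_N(\partial\mathcal K)$ within bounded distance. By (12), its image follows $Z(\partial\mathcal K)$ within $O(1/N)$, so it winds around every point of $\Omega^\rho$. Since $\mathcal T$ is an embedding, every tile meeting $\Omega^\rho$ comes from within bounded distance of $\chi_N(\mathcal K)$. (This step follows [BNR1].)

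This proves (b). The upper bounds in (a) follow from (12), because the tiles have diameter $O(1/N)$. For the lower bound, note that $\Theta$ is real, whereas $\operatorname{Im}\mathcal O$ is affine with unit gradient on a disc of radius $c/N$.

By compactness, $|\nabla\Theta|\le\kappa_0<1$ on the convex set $\Omega^\rho$. So (a) gives
$$|\mathcal O(z)-\mathcal O(z')|\le\kappa_0|z-z'|+2C/N,$$
which implies (c). By (b), each diagonal splits a tile into triangles of inradius at least $c/N$. This gives Exp-Fat for $\varrho_N=(\log N)/N$. ∎

## 6. Estimates for the inverse Kasteleyn matrix

Write $z^+=z$ and $z^-=\bar z$.

**Proposition 8.** Let $b$ be a vertex of the face $f$, and $w$ a vertex of the face $f'$.

**(a)** If each of $f,f'$ is a bulk or edge sequence, and $r_f,r_{f'}$ have different limits, then
$$|K^{-1}(b,w)|\le C\nu_f\nu_{f'}M_f/m_{f'}.$$

**(b)** If moreover both are bulk sequences, then
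$$K^{-1}(b,w)=\sum_{s,t=\pm}\frac{\varphi_b^s\,\psi_w^t}{\xi_{f'}^t-\xi_f^s}+O(N^{-2}M_f/M_{f'}),$$
where $\varphi_b$ is defined using $f$ and $\psi_w$ using $f'$.

**(c)** For any two bulk sequences,
$$|K^{-1}(b,w)|\le \frac{C\,M_f/M_{f'}}{1+|b-w|}.$$

*Proof.* Let $\Gamma=\Gamma_f$, $\Gamma^*=\Gamma_{f'}^*$ and $W=R_b/R_w$. We will arrange for the two contours to cross transversally. Lemma 3 and (11) then give
$$K^{-1}(b,w)=\oint_\Gamma\oint_{\Gamma^*}\frac{R_b(u)\,dv\,du}{R_w(v)(v-u)}\mp\frac1{2\pi i}\int_{\Gamma'}W\,du.\tag{13}$$
If $y_b>y_w$, the sign is $-$ and $\Gamma'$ is the part of $\Gamma$ outside $\Gamma^*$. Otherwise the sign is $+$ and $\Gamma'$ is the part inside.

*The single integral.* The form $W\,du$ has $n$ zeros and $n+2$ poles, where $n+1\asymp|b-w|$. The poles lie in two cyclically adjacent intervals, and the zeros lie in the other two. One of the pole intervals is $I_\beta$ if $y_b>y_w$, and $I_\alpha$ otherwise.

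Let $\Sigma\subset\mathbb R\cup\{\infty\}$ consist of the two pole intervals and the gap between them. Off $\Sigma$, the form has a primitive $\Phi$ that is real on the rest of the real line. In one of four fixed real Möbius coordinates,
$$W\,du=\text{const}\cdot\frac{\prod_{k=1}^n(z+a_k)}{\prod_{k=1}^{n+2}(z-b_k)}\,dz,$$
with $a_k,b_k$ in a compact subset of $(0,\infty)$.

Move along the circle $|z|=\text{const}$ to the negative axis. Each $|z+a_k|$ decreases and each $|z-b_k|$ increases. If we start in a compact subset of $\mathbb H$, the logarithms change at a rate bounded below on an initial arc of fixed length. Therefore, for $u$ in such a set,
$$|\operatorname{Im}\Phi(u)|\le C|W(u)|/(n+1).\tag{14}$$
If $\Sigma\supset I_0$, the same argument gives $|\operatorname{Im}\Phi(u+i0)|\le C|W(u)|$ on compact subsets of $I_0$.

If $\Gamma'$ avoids $\Sigma$, the single integral is a sum of terms $\pm\frac1\pi\operatorname{Im}\Phi(u)$ over the crossing points $u\in\Gamma\cap\Gamma^*\cap\mathbb H$.

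By the location of the real points in Lemma 7, $\Gamma'$ can meet $\Sigma$ in only one situation. Both sequences must be of edge type, with limits $t_0>t_0'$, and $\Sigma\supset I_0$. Then the real point $u\to t_0$ of $\Gamma$ contributes one more term. This term is at most $Ce^{-cN}M_f/m_{f'}$, because $\lim\operatorname{Re}S_{f'}$ is strictly increasing on $I_0$ by Lemma 5.

*Different limits.* Perturb the contours so that they cross transversally and each avoids the limiting roots of the other. At every crossing, $|W|\le Ce^{-cN}M_f/m_{f'}$. So the single integral is negligible. The same holds for the double integral away from the roots, since $1/|u-v|$ is integrable. Near the roots, $1/(v-u)$ is bounded and analytic. Now (9) gives (a), and Laplace's method gives (b). In the bulk, (a) implies (c).

*Equal bulk limits.* By Lemma 6, $\mu_f$ and $\mu_{f'}$ have the same limit, so we can use the same outer parts of the contours for $f$ and $f'$. Then $\Gamma$ and $\Gamma^*$ cross once in $\mathbb H$, nearly perpendicularly, at a point where $|W|\le CM_f/M_{f'}$. So (14) bounds the single integral as required.

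Up to the factor $M_f/M_{f'}$, the double integral is bounded by the convolution of $e^{-cN|z|^2}$ with $C/|z|$ in $\mathbb R^2$, evaluated at a point of modulus comparable to $|\xi_f-\xi_{f'}|$, plus $O(1/N)$. This is at most
$$\frac C{\sqrt N+N|\xi_f-\xi_{f'}|}\le\frac{C'}{1+|b-w|},$$
where the last step uses Lemma 6. ∎

## 7. Proof of Theorem 2

We follow Kenyon's scheme of summing along disjoint paths [K2], passing through the arctic boundary as in [BF]. For distinct edges $e_i=w_ib_i$, the determinantal formula [K1] gives the joint cumulant
$$\operatorname{cum}(\mathbf 1_{e_1},\dots,\mathbf 1_{e_k})=(-1)^{k-1}\sum_{\sigma}\prod_iK(w_i,b_i)K^{-1}(b_i,w_{\sigma(i)}),\tag{15}$$
where $\sigma$ runs over the $k$-cycles.

### Part (a)

We may assume that $\xi_{f_i}\to\zeta_i$. Choose distinct points $t_i\in I_0$ and disjoint polygonal arcs $\ell_i$ in $\mathbb H$ from $t_i$ to $\zeta_i$, each starting vertically. Near its start, $\ell_i$ corresponds to the quadratics $(t-t_i)^2+\lambda$ with $\lambda>0$. Extend this family down to $\lambda=-N^{-1/2}$.

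Sample this curve of quadratics at spacing $1/N$, apply $\chi$, and join the nearest faces by boundedly many steps. This gives disjoint dual paths of length $O(N)$, from faces $f_i^0$ to the faces $f_i$. We take $f_i^0$ with even coordinates. On the initial part of each path, Lemma 6 gives
$$\Delta_f^2=4|\lambda|+O(1/N).\tag{16}$$

**The starting faces are frozen.** Let $f^0=(x^0,y^0)$ be one of them. Let $n_0$ count the black vertices in row $y^0$, to the left of $f^0$, that are matched downwards. Then $\bar h(f^0)=n_0-\mathbb En_0$. By Lemma 3 and (2), the sum of the edge probabilities telescopes:
$$\mathbb En_0=-\oint_\gamma\oint_\alpha\frac{E_{f^0}(u,v)}{v-u}\,dv\,du.$$
The term from the face $(0,y^0)$ drops out, because it has no pole in $I_\gamma$.

The roots of $r_{f^0}$ are real, and $\Delta_{f^0}\asymp N^{-1/4}$. Moving to the nested contours of Lemma 7 crosses no pole. Hence $\mathbb En_0\le Ce^{-cN^{1/4}}$. Since $n_0\ge0$ and $|\bar h|\le2N$, we may replace $\bar h(f_i)$ by $\bar h(f_i)-\bar h(f_i^0)$ in all moments.

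By (15), the joint cumulant of these $k\ge2$ increments is
$$-\sum_\sigma\ \sum_{e_1,\dots,e_k}\ \prod_i\iota_{e_i}K(w_i,b_i)K^{-1}(b_i,w_{\sigma(i)}).\tag{17}$$
Here $e_i$ runs over the edges crossed by the $i$-th path. The sign $\iota_e$ is $1$ if the white vertex is on the left, and $-1$ otherwise. For each edge, we use the initial face of the step as the reference face for both of its vertices.

**The arctic boundary contributes little.** Call the part of a path with $\lambda\le\eta^2$ its *tail*. By (16),
$$\sum_{\rm tail}\nu_f^2\le\sum_{-\sqrt N\le j\le\eta^2N}\frac C{\sqrt{N|j|}+N^{2/3}}\le C(\eta+N^{-1/4}).$$
The sum over a whole path is $O(1)$.

Apply Proposition 8(a) to the terms of (17). Around a cycle, the factors $M$ and $m$ combine into $\prod M_f/m_f\le1$. So the terms with some $e_i$ in a tail contribute $O(\eta+N^{-1/4})$, with a constant independent of $\eta$.

**The main term.** Consider a step $f\to f'$ outside the tails, crossing the edge $e=wb$. We claim that
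$$\iota_eK(w,b)\varphi_b\psi_w=\frac{\xi_{f'}-\xi_f}{2\pi i}+O(N^{-2}),\tag{18}$$
$$\iota_eK(w,b)\varphi_b\bar\psi_w=Y_{f'}-Y_f+O(N^{-2}),\tag{19}$$
where $Y_f=i|\tau_f|^2E_f(\xi_f,\bar\xi_f)=O(1/N)$.

Letting $v\to u=\xi_f$ in (2) gives
$$\iota_eK(w,b)\frac{R_b(\xi_f)}{R_w(\xi_f)}=-NS'_{f'}(\xi_f)=NS_f''(\xi_f)(\xi_{f'}-\xi_f)+O(1/N).$$
With (10), this proves (18). For (19), apply (2) at $(\xi_f,\bar\xi_f)$. Then use $|\tau_{f'}/\tau_f|=1+O(1/N)$ and $R_{f'}(\xi_f)/R_{f'}(\xi_{f'})=1+O(1/N)$. The latter holds because $\xi_{f'}$ is a critical point.

Insert Proposition 8(b) into (17). Its error terms contribute $O_\eta(1/N)$. Every term containing (19), or its conjugate, is also $O_\eta(1/N)$, by summation by parts along that path. By (18), the remaining terms are Riemann sums. Letting $N\to\infty$ and then $\eta\to0$, we find that (17) tends to
$$-\frac1{(2\pi i)^k}\int_{\bar\zeta_1}^{\zeta_1}\!\cdots\!\int_{\bar\zeta_k}^{\zeta_k}\sum_\sigma\prod_i\frac{dz_i}{z_{\sigma(i)}-z_i},$$
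where the integrals run along the disjoint curves $\bar\ell_i\cup\ell_i$.

For $k=2$, this equals $G(\zeta_1,\zeta_2)$. For $k\ge3$, the integrand vanishes. Indeed, inserting $z_k$ between consecutive points $z_i,z_j$ of a $(k-1)$-cycle multiplies the product by $\frac1{z_k-z_i}-\frac1{z_k-z_j}$, and these factors sum to zero around the cycle. The moment–cumulant formula now gives (a).

### Part (b)

All estimates below are on compact subsets of $\mathbb H$. If some edges coincide, their cumulant is still a bounded linear combination of cyclic products as in (15), with some factors replaced by Kronecker deltas. So Proposition 8(c) gives, for arbitrary edges,
$$|\operatorname{cum}(\mathbf 1_{e_1},\dots,\mathbf 1_{e_k})|\le C\sum_\sigma\prod_i\frac1{1+|e_i-e_{\sigma(i)}|}.\tag{20}$$

**Variance and tightness.** Let $f,f'$ be nearby faces. Draw two paths of length $cN$ leading away from them in opposite directions, along the coordinate in which they differ most. By (20), the covariance of the two height increments is at most
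$$C\sum_{i,j\le cN}(1+|f-f'|+i+j)^{-2}.$$
The covariances involving the far endpoints are bounded, by part (a). Hence
$$|\mathbb E\,\mathfrak h_N(\zeta)\mathfrak h_N(\zeta')|\le C\big(1+\big|\log|\zeta-\zeta'|\big|\big).\tag{21}$$

By part (a) and dominated convergence, for every $\phi\in C_c^\infty(\mathbb H)$,
$$\operatorname{Var}\langle\mathfrak h_N,\phi\rangle\to\iint G(\zeta,\zeta')\phi(\zeta)\phi(\zeta').$$
For $0<s<1$, the kernel of $(1-\Delta)^{-s}$ is $O(|\zeta-\zeta'|^{2s-2})$. So (21) bounds $\mathbb E\|\phi\,\mathfrak h_N\|^2_{H^{-s}}$. Compact embedding then gives tightness in every $H^{-s}_{\rm loc}$.

**Gaussianity.** First suppose that $\int\phi=0$, and write $\phi=\operatorname{div}V$ with $V$ smooth and compactly supported. Use a partition of unity to split $V=\sum V_j$ into pieces with supports of diameter at most $\eta$. By the divergence theorem,
$$\langle\mathfrak h_N,\operatorname{div}V_j\rangle=\sum_ea_{j,e}\big(\mathbf 1_e-\mathbb P(e)\big),$$
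where $\pm a_{j,e}$ is the flux of $V_j$ through $\chi_N^{-1}(e)$. By Lemma 6, $\sum_j|a_{j,e}|\le C/N$, with $C$ independent of $\eta$.

Expand a cumulant of order $k\ge3$ of $\langle\mathfrak h_N,\phi\rangle$ in these pieces. The terms with pairwise disjoint supports tend to zero by part (a). By (20), the others are bounded in total by
$$C\int\prod_{i=1}^k|z_i-z_{i+1}|^{-1}\,d^2z_1\cdots d^2z_k,\qquad z_{k+1}=z_1,$$
taken over a bounded set on which some two points are within $C\eta$ of each other.

For $k\ge3$, this integrand is locally integrable, since integrating out one variable leaves only a logarithm. So the bound tends to zero with $\eta$. Hence $\langle\mathfrak h_N,\phi\rangle$ is asymptotically Gaussian.

Finally, there are test functions $\phi_0$ of integral one with arbitrarily small energy $\iint G\phi_0\phi_0$. For example, smooth the uniform measure on a large hyperbolic circle. For a general $\phi$, apply the previous case to $\phi-(\int\phi)\phi_0$. The remainder has arbitrarily small limiting variance, so $\langle\mathfrak h_N,\phi\rangle$ converges to the centred Gaussian of variance $\iint G\phi\phi$. Together with tightness, this proves (b). ∎
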